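\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Gac}{\mathbf{G}^{\rm a.c.}}
\newcommand{\Frac}{\operatorname{Frac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Values of $G$-functions without connection constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proved that every finite value, at an algebraic point, of an analytic continuation of a $G$-function is equal to $g(1)$ for some $G$-function $g$ with coefficients in $\Q(i)$, whose radius of convergence can be taken as large as desired. We give a short proof of their theorem. A change of variable brings an ordinary point inside the disk of convergence, grouping terms enlarges this disk, and a variant of Cauchy's formula reduces singular points to ordinary ones. Their application to rational approximations then follows from Parseval's identity.
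\end{abstract}

\section{Introduction}

The subject of this paper is the set of numbers obtained by evaluating Siegel's $G$-functions at algebraic points; it contains for instance $\pi$, $\log 2$ and $\zeta(3)$. We regard $\Qbar$ as a subfield of $\C$, and $\K$ always denotes a subfield of $\Qbar$, of finite or infinite degree.

\begin{defi}\label{def:G}
A series $f(z)=\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is a $G$-function if the following conditions hold for some $C>0$.
\begin{enumerate}
\item[$(i)$] For each $n$, all conjugates of $a_n$ have modulus at most $C^{n+1}$.
\item[$(ii)$] For each $n$, some positive integer $d_n\le C^{n+1}$ makes $d_na_0,\dots,d_na_n$ algebraic integers.
\item[$(iii)$] A non-zero linear differential operator over $\Qbar(z)$ annihilates $f$.
\end{enumerate}
\end{defi}

If $f$ can be continued analytically along a path from $0$ to $\alpha$, endpoint included, we call the resulting number $f(\alpha)$ an \emph{ordinary value} of $f$ at $\alpha$. More generally, a \emph{value} of $f$ at $\alpha$ is a finite limit of some analytic continuation of $f$ along a line segment ending at $\alpha$, where $\alpha$ may be a singularity. This covers limits taken in a slit disk, as in~\cite{FR}.

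\begin{defi}
The set $\Gac_\K$ consists of the values at points of $\K$ of the $G$-functions in $\K[[z]]$.
\end{defi}

\begin{defi}
A complex number belongs to $\GG_\K$ if, for every $R\ge1$, it is equal to $f(1)$ for some $G$-function $f\in\K[[z]]$ of radius of convergence $>R$.
\end{defi}

Our purpose is to give a simpler proof of the main theorem of~\cite{FR}.

\begin{theo}[Fischler, Rivoal]\label{th:main}
For every subfield $\K$ of $\Qbar$:
\begin{itemize}
\item $\Gac_\K=\Gac_\Q=\Gac_{\Qbar}=\GG_\Q+i\GG_\Q$;
\item $\GG_\K$ is equal to $\GG_\Q$ when $\K\subset\R$, and to $\GG_\Q+i\GG_\Q$ otherwise.
\end{itemize}
\end{theo}

The only earlier proof known to us is the original one. It covers the path of continuation by small disks, and takes in each of them a basis of solutions built from $G$-functions, as provided by the full Andr\'e--Chudnovsky--Katz theorem. The connection constants between these bases are computed by Cramer's rule. This requires the algebraicity of Wronskians, and rapidly convergent series for algebraic numbers and for their logarithms, which are obtained from Lagrange inversion and contour estimates.

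The proof below needs none of these steps, and all its $G$-functions are expanded at the origin. It rests on three observations.
\begin{enumerate}
\item Any radius $\rho>1$ is enough: grouping the terms of a series in blocks of $N$ keeps the sum at $1$ and raises the radius to at least $\rho^N$.
\item An ordinary value of $f$ is the value at $1$ of a series $f\circ\psi$ of radius $>1$, where $\psi$ is algebraic and sends the closed unit disk close to the path.
\item An arbitrary value of $f$, multiplied by a power of $2\pi i$, is a rational linear combination of ordinary values of an iterated primitive of $f$ (assuming $f(0)=0$).
\end{enumerate}

Connection constants are also used in~\cite{FR} to prove the following application. We show that it can be deduced from Theorem~\ref{th:main} without them, and without singularity analysis.

\begin{theo}[Fischler, Rivoal]\label{th:quot}
For a non-zero complex number $\xi$, these three conditions are equivalent.
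\begin{enumerate}
\item[$(i)$] $\xi$ lies in the field of fractions $\Frac(\GG_\K)$.
\item[$(ii)$] There are $G$-functions $A=\sum a_nz^n$ and $B=\sum b_nz^n$ in $\K[[z]]$ such that $b_n\ne0$ for all large $n$ and $a_n/b_n\to\xi$.
\item[$(iii)$] For every $R\ge1$ there are $G$-functions $A,B\in\K[[z]]$, both of radius of convergence $1$, such that the radius of convergence of $A-\xi B$ exceeds $R$.
\end{enumerate}
\end{theo}

\begin{Remarks}
a) One deep result is still quoted: the minimal differential equation of a $G$-function has regular singularities and rational exponents (Theorem~\ref{th:ck}). This is one part of the theorem quoted in~\cite{FR}. We use it only for the shape of local expansions, with unspecified complex coefficients. For ordinary values it is not needed at all.

b) We borrow from~\cite{FR} the algebraic function of \S\ref{ssec:alg}, the comparison of fields in \S\ref{ssec:reduction}, and the easy direction of Theorem~\ref{th:quot}. Lemma~\ref{lem:pi} is observed there by means of a series of Ramanujan; the identity we use for it is a case of Legendre's relation.

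c) Analytic continuation by a conformal change of variable is a classical method, associated with Lindel\"of, Mittag-Leffler and Painlev\'e. Multisection of series is classical too. For general solutions of linear differential equations, values at ordinary points are studied by Huang and Kauers~\cite{HK}. Van der Hoeven~\cite[Appendix~B]{vdH} compares them with values at regular singularities. As we recall it, his argument also uses local monodromy, and we do not claim this general idea as new. No result of these two papers is used here.
\end{Remarks}

Section~\ref{sec:tech} contains the elementary lemmas. Ordinary values are treated in \S\ref{sec:ord}, algebraic numbers and $1/\pi$ in \S\ref{sec:const}, and the proof of Theorem~\ref{th:main} is completed in \S\ref{sec:proof}. The application is derived in \S\ref{sec:quot}, and \S\ref{sec:persp} comments on the scope of the method.

\section{Technical lemmas}\label{sec:tech}

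\subsection{Operations on $G$-functions}

We use the following basic facts freely (see~\cite{andre,dgs}). The $G$-functions form a $\Qbar$-algebra, stable under $d/dz$ and $\int_0^z$. The coefficients of each of them lie in a number field. A series $\varphi\in\Qbar[[z]]$ algebraic over $\Qbar(z)$ is a $G$-function; if $\varphi(0)=0$, Eisenstein's theorem gives an integer $D\ge1$ such that the coefficients of $\varphi(Dz)$ are algebraic integers. The next lemma is standard as well.

\begin{lem}\label{lem:ops}
Let $f=\sum a_nz^n$ be a $G$-function.
\begin{enumerate}
\item[$(i)$] If $(\beta_j)$ is a $\Q$-basis of a number field containing the $a_n$, then $f=\sum_j\beta_jg_j$ with $G$-functions $g_j\in\Q[[z]]$.
\item[$(ii)$] If $\varphi\in z\Qbar[[z]]$ is algebraic over $\Qbar(z)$, then $f\circ\varphi$ is a $G$-function.
\item[$(iii)$] For all integers $N\ge1$ and $r\ge0$, the series $\sum_na_{Nn+r}z^n$ is a $G$-function.
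\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Applying an embedding $\sigma$ of the number field to the coefficients of $f$ gives a $G$-function $f^\sigma$. Take $g_j=\sum_\sigma\sigma(\beta_j^*)f^\sigma$, where $(\beta_j^*)$ is the dual basis for the trace form.

$(ii)$ Each of the finitely many conjugate series $f^\sigma\circ\varphi^\sigma$ converges near $0$. The integer $d_nD^n$ is a common denominator of the first $n+1$ coefficients of $f\circ\varphi$. Finally, if $\varphi\ne0$ and $f$ satisfies an equation of order $\mu$, all derivatives of $f\circ\varphi$ lie in $\sum_{j<\mu}\Qbar(z,\varphi)\,f^{(j)}\circ\varphi$, a space of finite dimension over $\Qbar(z)$.

$(iii)$ The two growth conditions are clear. The existence of a differential equation is equivalent to that of a linear recurrence with polynomial coefficients~\cite{stanley}. Hence the shifts of $(a_n)$ span a finite-dimensional space over $\Qbar(n)$, if sequences that agree for large $n$ are identified. So $a_n,a_{n+N},a_{n+2N},\dots$ are linearly dependent over $\Qbar(n)$. Replacing $n$ with $Nn+r$ gives the required recurrence.
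\end{proof}

Clearly $\GG_\K$ is a ring containing $\K$. From now on we write $\GG=\GG_{\Q(i)}$. Taking real or imaginary parts of the coefficients does not decrease the radius of convergence, so Lemma~\ref{lem:ops}$(i)$ with the basis $(1,i)$ gives
\begin{equation}\label{eq:reim}
\GG=\GG_\Q+i\GG_\Q,\qquad \GG\cap\R=\GG_\Q .
\end{equation}

\begin{lem}\label{lem:group}
If a $G$-function $f=\sum a_nz^n\in\K[[z]]$ has radius of convergence $\rho>1$, then $f(1)\in\GG_\K$.
\end{lem}

\begin{proof}
For every $N\ge1$, the series
\[
\sum_{n\ge0}\bigl(a_{Nn}+a_{Nn+1}+\dots+a_{Nn+N-1}\bigr)z^n\in\K[[z]]
\]
is a $G$-function by Lemma~\ref{lem:ops}$(iii)$. Its radius of convergence is at least $\rho^N$, and its sum at $z=1$ is $f(1)$.
\end{proof}

\subsection{Two lemmas of complex analysis}

The first lemma will be used at ordinary points, the second at singular ones.

\begin{lem}\label{lem:squeeze}
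Let $U\subset\C$ be a neighborhood of $[0,1]$. There is an algebraic series $\varphi\in\Q[[z]]$, of radius of convergence $>1$, such that $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi(z)\in U$ for $|z|\le1$.
\end{lem}

\begin{proof}
For an integer $k\ge2$, put
\[
\varphi(z)=\frac{k}{k-1}\Bigl(1-\bigl(1-(1-k^{-k})z\bigr)^{1/k}\Bigr).
\]
Only the last property needs checking. For $|z|\le1$, the number $1-(1-k^{-k})z$ has positive real part and modulus at most $2$. Its principal $k$-th root therefore lies in the sector $|v|\le2^{1/k}$, $|\arg v|\le\pi/(2k)$. These sectors shrink to $[0,1]$ as $k\to\infty$, so any large $k$ is suitable.
\end{proof}

\begin{lem}\label{lem:diff}
Let $\omega\in i\R$, and write $\Delta F(w)=F(w+\omega)-F(w)$. Let $F$ and $H$ be holomorphic on a half-plane $\Re w<c$, with $H^{(m)}=F$ and $\Delta^mF=0$ for some $m\ge1$. Assume that $F(w)\to\xi$ as $\Re w\to-\infty$, uniformly for bounded $\Im w$. Then $\Delta^mH$ is the constant $\omega^m\xi$.
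\end{lem}

\begin{proof}
The $m$-th derivative of $\Delta^mH$ is $\Delta^mF=0$, so $\Delta^mH$ is a polynomial. Iterating the identity $\Delta H(w)=\omega\int_0^1H'(w+t\omega)\,dt$ gives
\[
\Delta^mH(w)=\omega^m\int_{[0,1]^m}F\bigl(w+(t_1+\dots+t_m)\omega\bigr)\,dt_1\cdots dt_m .
\]
Thus this polynomial tends to $\omega^m\xi$ as $w\to-\infty$, and so it is constant.
\end{proof}

\section{Analytic continuation by change of variable}\label{sec:ord}

Recall that analytic continuation is insensitive to small changes of path: if a germ can be continued along $\gamma:[0,1]\to\C$, it can be continued along any path with the same endpoints that is uniformly close enough to $\gamma$, and the final germ is the same.

\begin{prop}\label{prop:ord}
Let $f\in\Q(i)[[z]]$ be a $G$-function, and $\alpha\in\Q(i)$. Then every ordinary value of $f$ at $\alpha$ belongs to $\GG$.
\end{prop}

\begin{proof}
Let $\xi$ be the value obtained along a path $\gamma$. By Weierstrass' theorem, $\gamma$ is a uniform limit on $[0,1]$ of polynomials $p\in\Q(i)[t]$. Subtracting the small correction $(1-t)p(0)+t(p(1)-\alpha)$, we can arrange that $p(0)=0$ and $p(1)=\alpha$. We may therefore assume that the path is such a polynomial $p$.

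The germ $f\circ p$ at $0$ can then be continued along the segment $[0,1]$. It thus extends to a holomorphic function $h$ on a neighborhood $U$ of this segment, with $h(1)=\xi$. Take $\varphi$ as in Lemma~\ref{lem:squeeze}. The function $h\circ\varphi$ is holomorphic on a neighborhood of the closed unit disk, and is equal to $\xi$ at $1$. Its Taylor series $f\circ p\circ\varphi\in\Q(i)[[z]]$ is a $G$-function by Lemma~\ref{lem:ops}$(ii)$, and has radius of convergence $>1$. Lemma~\ref{lem:group} gives $\xi\in\GG$.
\end{proof}

\section{Algebraic numbers and $1/\pi$ as values of $G$-functions}\label{sec:const}

We need to know that certain constants lie in the ring $\GG$.

\begin{lem}\label{lem:alg}
Every algebraic number belongs to $\GG$.
\end{lem}

\begin{lem}\label{lem:pi}
The number $1/\pi$ belongs to $\GG$.
\end{lem}

The first lemma extends Proposition~\ref{prop:ord} to arbitrary algebraic coefficients.

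\begin{coro}\label{cor:ord}
For every $G$-function $f$ there is a finite set $S$ such that all ordinary values of $f$ at points of $\Q(i)\setminus S$ belong to $\GG$.
\end{coro}

\subsection{Algebraic numbers}\label{ssec:alg}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Let $Q\in\Q[X]$ be the minimal polynomial of $\beta\in\Qbar$, and choose $u\in\Q$ with $Q'(u)\ne0$. The conditions $y(0)=u$ and $Q(y(z))=Q(u)+z$ define an algebraic series $y\in\Q[[z]]$. Since $Q'(\beta)\neq0$, there is a path $\delta$ from $u$ to $\beta$ that avoids the zeros of $Q'$. The local inverses of $Q-Q(u)$ at the points $\delta(t)$ continue $y$ along the path $t\mapsto Q(\delta(t))-Q(u)$. Hence $\beta$ is an ordinary value of $y$ at the rational point $-Q(u)$, and Proposition~\ref{prop:ord} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ord}]
Write $f=\sum_j\beta_jg_j$ as in Lemma~\ref{lem:ops}$(i)$. Choose a differential equation for each $g_j$, and let $S$ be the set of all their singularities. After a small change, a path from $0$ to a point of $\Q(i)\setminus S$ avoids $S$, except perhaps at its origin. Each $g_j$ can be continued along it, with a final value in $\GG$ by Proposition~\ref{prop:ord}. Moreover $\beta_j\in\GG$ by Lemma~\ref{lem:alg}.
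\end{proof}

\subsection{The number $1/\pi$}

\begin{proof}[Proof of Lemma~\ref{lem:pi}]
Let $c_n=16^{-n}\binom{2n}{n}^2$ and $y(z)=\sum_{n\ge0}c_nz^n$. The recurrence $(n+1)^2c_{n+1}=(n+\frac12)^2c_n$ shows that $y$ is a $G$-function satisfying $(z(1-z)y')'=y/4$. This equation is also satisfied by $y(1-z)$, so
\[
z(1-z)\bigl(y'(z)y(1-z)+y(z)y'(1-z)\bigr)
\]
has zero derivative on $(0,1)$. By Wallis' formula $nc_n\to1/\pi$, whence $(1-z)y'(z)\to1/\pi$ and $(1-z)y(z)\to0$ as $z\to1^-$. The displayed function is therefore equal to $1/\pi$. At $z=\frac12$ we get $1/\pi=\frac12\,y(\frac12)\,y'(\frac12)$, which lies in $\GG$ by Proposition~\ref{prop:ord}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Reduction to one inclusion}\label{ssec:reduction}

We shall prove in \S\ref{ssec:incl} that
\begin{equation}\label{eq:incl}
\Gac_{\Qbar}\subset\GG .
\end{equation}
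Let us first see why this is enough. It gives $\GG_\Q\subset\GG_\K\subset\Gac_\K\subset\GG$ for every $\K$.

By~\eqref{eq:reim}, an element of $\GG$ has the form $g_1(1)+ig_2(1)$, with $G$-functions $g_1,g_2\in\Q[[z]]$ of radius of convergence $>1$. This is the value at $1$ of $g_1(z)+g_2(z)\sqrt{1-2z}$, continued along the lower half-circle with diameter $[0,1]$. Hence $\GG\subset\Gac_\Q\subset\Gac_\K$, and the first assertion follows.

If $\K\subset\R$, then $\GG_\K\subset\GG\cap\R=\GG_\Q$. Otherwise take $\theta\in\K\setminus\R$. The real algebraic numbers $\Re\theta$ and $1/\Im\theta$ lie in $\GG\cap\R=\GG_\Q$ by Lemma~\ref{lem:alg}. So the ring $\GG_\K$ contains $i=(\theta-\Re\theta)/\Im\theta$, and therefore $\GG_\Q+i\GG_\Q$. This proves the second assertion.

\subsection{The shape of a $G$-function near a point}

We quote the following result, which comes from~\cite{chud} and~\cite{katz}. It is stated in~\cite[pp.~718--719]{andre2}, and proved in~\cite{dgs,lepetit}.

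\begin{theo}[Chudnovsky, Katz]\label{th:ck}
Let $L$ be a non-zero differential operator over $\Qbar(z)$, of least order, annihilating a given non-zero $G$-function. Then every singularity of $L$ is regular and has rational exponents.
\end{theo}

Consider a branch of a $G$-function $f$ near a point $\alpha$, and put $z=\alpha+e^w$. By Theorem~\ref{th:ck} and the Fuchs--Frobenius form of local solutions, the function $F(w)=f(\alpha+e^w)$ extends to a half-plane $\Re w<c$, on which
\begin{equation}\label{eq:shape}
F(w)=\sum_{s=0}^{m-1}w^s\,h_s(e^{w/q})=\sum_{k\ge k_0}P_k(w)\,e^{kw/q}.
\end{equation}
Here $m$ and $q$ are positive integers, the $h_s$ are meromorphic at $0$, and the polynomials $P_k\in\C[w]$ come from their Laurent expansions. If $F\neq0$, it is asymptotic to the first non-zero term $P_k(w)e^{kw/q}$ as $\Re w\to-\infty$, uniformly for bounded $\Im w$.

When the branch is holomorphic at $\alpha$, Taylor's formula gives~\eqref{eq:shape} with $m=q=1$, and Theorem~\ref{th:ck} is not needed.

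\subsection{Proof of the inclusion~\eqref{eq:incl}}\label{ssec:incl}

Let $\xi$ be a value of a $G$-function $f$ at $\alpha\in\Qbar$. Since $f(0)\in\GG$ by Lemma~\ref{lem:alg}, we may assume that $f(0)=0$. Then
\[
f_0=f,\qquad f_{j+1}(z)=\int_0^z\frac{f_j(t)}{t-\alpha}\,dt
\]
defines a sequence of $G$-functions, even when $\alpha=0$.

The branch of $f$ that tends to $\xi$ is reached along a path from $0$ to a point close to $\alpha$ and distinct from it. We may assume that this path avoids $\alpha$, except perhaps at its origin, and we continue all the $f_j$ along it. Let $F$, $m$ and $q$ be as in~\eqref{eq:shape}. Since $(z-\alpha)\frac{d}{dz}=\frac{d}{dw}$, the function $H(w)=f_m(\alpha+e^w)$ satisfies $H^{(m)}=F$, and so it extends to the same half-plane as $F$.

Put $\omega=2\pi iq$. The functions $h_s(e^{w/q})$ are $\omega$-periodic, hence $\Delta^mF=0$. By assumption $F$ tends to $\xi$ along a horizontal half-line. This forces $P_k=0$ for $k<0$ and $P_0=\xi$, so the convergence is uniform for bounded $\Im w$. Lemma~\ref{lem:diff} now gives, for every $w$ in the half-plane,
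\begin{equation}\label{eq:key}
\xi=\frac1{(2\pi iq)^m}\sum_{j=0}^m(-1)^{m-j}\binom mj H(w+2\pi iqj).
\end{equation}
(For $m=q=1$ this is Cauchy's integral formula.)

Each number $H(w+2\pi iqj)$ is an ordinary value of $f_m$ at the point $\alpha+e^w$, obtained after $qj$ further turns around $\alpha$. By density we can choose $w$ so that this point lies in $\Q(i)\setminus S$, where $S$ is the finite set attached to $f_m$ by Corollary~\ref{cor:ord}. All these values then belong to $\GG$. So does $1/(2\pi iq)$, by Lemma~\ref{lem:pi}. Hence $\xi\in\GG$, and Theorem~\ref{th:main} is proved.\qed

\section{Application to rational approximations}\label{sec:quot}

In this section we deduce Theorem~\ref{th:quot} from the following consequence of Theorem~\ref{th:main}.

\begin{coro}\label{cor:lead}
Let $f\ne0$ be a $G$-function and $\alpha\in\Qbar\setminus\{0\}$. In the expansion~\eqref{eq:shape}, the leading coefficient $\lambda$ of the first non-zero polynomial $P_k$ belongs to $\GG$.
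\end{coro}

\begin{proof}
Let $s=\deg P_k$. We have $(1-z/\alpha)^{-k/q}=\eta\,e^{-kw/q}$, where $\eta^q=(-\alpha)^k$. Therefore the $G$-function
\[
\Bigl((z-\alpha)\frac{d}{dz}\Bigr)^{s}\Bigl((1-z/\alpha)^{-k/q}f(z)\Bigr)
\]
has the value $s!\,\eta\lambda$ at $\alpha$. We conclude by~\eqref{eq:incl} and Lemma~\ref{lem:alg}.
\end{proof}

\subsection{Proof that $(i)$ implies $(ii)$ and $(iii)$}

Given $R\geq1$, write $\xi=g_1(1)/g_2(1)$ with $G$-functions $g_1,g_2\in\K[[z]]$ of radius of convergence $>R$. Put $A=g_1/(1-z)$ and $B=g_2/(1-z)$. Their coefficients tend to the non-zero numbers $g_1(1)$ and $g_2(1)$, so $(ii)$ holds and both radii are equal to $1$. As $g_1-\xi g_2$ vanishes at $1$, the radius of convergence of $A-\xi B$ exceeds $R$.

\subsection{Proof that each of $(ii)$ and $(iii)$ implies $(i)$}

In both cases $B=\sum b_nz^n$ has a finite radius of convergence $\rho$. Under $(ii)$ this holds because the norm of the non-zero algebraic integer $d_nb_n$ has modulus at least $1$, which bounds $|b_n|$ below by a geometric sequence. In both cases, too, the coefficients of $E=A-\xi B$ satisfy
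\begin{equation}\label{eq:small}
e_n=o(|b_n|)+O(R^{-n})\qquad\text{for some }R>\rho .
\end{equation}
In particular $A$ and $E$ converge for $|z|<\rho$.

At a singularity of $B$ on the circle $|z|=\rho$, some term $P_k(w)e^{kw/q}$ of its expansion is not a polynomial in $z$. For a positive integer $\ell>k/q$, the expansion of $B^{(\ell)}$ then has a non-zero term with negative exponent, so $B^{(\ell)}$ is unbounded for $|z|<\rho$. Hence $|b_n|\rho^n$ does not decay faster than every power of $n$. Applying a suitable power of $z\frac{d}{dz}$ to $A$ and $B$, which preserves~\eqref{eq:small} with a smaller $R$, we may assume that
\begin{equation}\label{eq:div}
\sum_{n\ge0}|b_n|^2\rho^{2n}=\infty .
\end{equation}

Suppose that $\xi\notin\Frac(\GG)$. The singularities $\alpha$ of $B$ on $|z|=\rho$ are algebraic and finite in number. At each of them, Corollary~\ref{cor:lead} shows that the dominant terms of $A$ and $\xi B$ cannot cancel. Thus $B=O(|E|)$ as $z\to\alpha$ in the disk $|z|<\rho$, where $\Im w$ stays bounded. Away from these points $B$ is bounded on the disk. So there is a constant $M$ such that $|B|^2\le M(1+|E|^2)$ for $|z|<\rho$, and Parseval's identity yields
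\[
\sum_{n\ge0}|b_n|^2r^{2n}\le M+M\sum_{n\ge0}|e_n|^2r^{2n}\qquad(0<r<\rho).
\]
By~\eqref{eq:small} we have $M|e_n|^2\le\frac12|b_n|^2+O(R^{-2n})$. The left-hand side is therefore bounded as $r\to\rho$, which contradicts~\eqref{eq:div}.

Hence $\xi=a/b$ with $a,b\in\GG$. If $\K\not\subset\R$ we are done, since $\GG=\GG_\K$. If $\K\subset\R$, then $|\Im\xi|\,|b_n|\le|e_n|$, so $\xi$ is real by~\eqref{eq:small}. In that case $\xi=\Re(a\bar b)/|b|^2\in\Frac(\GG_\Q)$ by~\eqref{eq:reim}.\qed

\section{Perspectives}\label{sec:persp}

In \S\S\ref{sec:tech}--\ref{sec:proof}, the bound on denominators is carried through each operation, but it is exploited only through Theorem~\ref{th:ck}. The same argument therefore applies to the class of series satisfying just $(i)$ and $(iii)$ of Definition~\ref{def:G}, provided one considers only values of branches that have an expansion~\eqref{eq:shape}.

The proof also shows why a large radius of convergence gives no irrationality result by itself. Grouping terms replaces the bound $\rho$ for the radius with $\rho^N$, but it also replaces the bound $C$ for the growth of denominators with $C^N$. A proof in the style of Ap\'ery depends on the ratio $\log C/\log\rho$, which is left unchanged.

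\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Math. E13, Vieweg, 1989.

\bibitem{andre2} Y. Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique I. Th\'eor\`emes de puret\'e et de dualit\'e}, Ann. of Math. \textbf{151} (2000), 705--740.

\bibitem{chud} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, Lecture Notes in Math. 1135, Springer, 1985, 9--51.

\bibitem{dgs} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton Univ. Press, 1994.

\bibitem{FR} S. Fischler and T. Rivoal, \emph{On the values of $G$-functions}, Comment. Math. Helv. \textbf{89} (2014), 313--341. We follow the version arXiv:1103.6022.

\bibitem{vdH} J. van der Hoeven, \emph{Efficient accelero-summation of holonomic functions}, J. Symbolic Comput. \textbf{42} (2007), 389--428; corrected version with appendices, 2021.

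\bibitem{HK} H. Huang and M. Kauers, \emph{D-finite numbers}, Int. J. Number Theory \textbf{14} (2018), 1827--1848.

\bibitem{katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{lepetit} G. Lepetit, \emph{Le th\'eor\`eme d'Andr\'e-Chudnovsky-Katz}, arXiv:2109.10239.

\bibitem{stanley} R. P. Stanley, \emph{Differentiably finite power series}, European J. Combin. \textbf{1} (1980), 175--188.

\end{thebibliography}

\end{document}
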